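\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the invariance principle for\\ space-time dependent degenerate random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

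\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rhodes' invariance principle for a diffusion with space-time dependent random coefficients and a possibly degenerate diffusion matrix. It rests on an energy identity for the quenched characteristic function and uses no martingale approximation. Two hypotheses of the original theorem, on the time derivatives of the coefficients, turn out to be unnecessary.
\end{abstract}

\section{Introduction}

The object of this note is the diffusion
\begin{equation}\label{sde}
X^\omega_t=x+\int_0^t b(r,X^\omega_r,\omega)\,dr+\int_0^t\sigma(r,X^\omega_r,\omega)\,dB_r
\end{equation}
in a stationary ergodic space-time medium, whose generator at time $t$ has the divergence form
\begin{equation}\label{gen}
L^\omega=\tfrac12\,e^{2V(x,\omega)}\operatorname{div}_x\big(e^{-2V(x,\omega)}[a+H](t,x,\omega)\nabla_x\,\cdot\,\big).
\end{equation}
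The matrix $H$ is antisymmetric and $a=\sigma\sigma^*$ may degenerate. Rhodes \cite{R} proved that, if $a$ and $H$ are controlled by an ergodic time independent matrix $\widetilde a$, then the law of $\eps X^\omega_{\cdot/\eps^2}$ converges, in probability with respect to $\omega$, to that of a Brownian motion. We prove this theorem again, with the same covariance matrix and under fewer hypotheses.

Time dependent flows with a non-degenerate diffusion matrix are treated in \cite{LOY,FK,KO,F}. The degenerate case is handled in \cite{R}, and for other scalings in \cite{R2}, by the method of Kipnis and Varadhan \cite{KV}. The proof in \cite{R} has five steps. A resolvent equation is solved by regularization in time. Its solution is controlled by iterated perturbation of a normal operator. It\^o's formula is extended to that solution. An ergodic theorem for the environment process is proved, so that the martingale central limit theorem applies. Finally, tightness is derived from forward and backward martingales. Abstract criteria are now available for the second step, namely the theorem on perturbations of normal operators in \cite[Ch.~2]{KLO} and the relaxed sector condition of \cite{HTV} (see \cite{T} for a recent application to a degenerate model). They take as given an ergodic Markov process and a common core for its generator and the adjoint, and they lead again to a martingale approximation. The argument below needs neither these five steps nor such a criterion.

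Here is the idea. The quenched characteristic function
$u^\eps_t(\omega)=\E\exp(\ii\theta\cdot\eps X^\omega_{t/\eps^2})$
solves a parabolic equation on the medium. It satisfies the energy identity
\[
|u^\eps_t|_2^2+\int_0^t|G^\eps_r|_2^2\,dr=1,
\]
where $G^\eps$ is a twisted gradient of $u^\eps$. Any weak limit of $u^\eps$ is independent of $\omega$, and any weak limit of $G^\eps$ solves the corrector equation. One spectral cut-off shows that the time derivative contributes no energy to that equation (Lemma \ref{key}), and this identifies both limits. They use up all the energy in the identity, so $u^\eps_t$ converges strongly. The same parabolic equation, with a real exponent, gives tightness.

Several ingredients are borrowed. The use of the commutation between time shifts and the operator attached to $\widetilde a$ is due to Rhodes. Lemma \ref{key} is related to his antisymmetry argument for the case $a=\widetilde a$, $H=0$, to the skew self-adjointness condition of \cite{HTV}, and to identities used for uniformly elliptic equations in \cite{CDS,F}. Replacing weak by strong convergence through convexity is a familiar step in \cite{KLO}. Twisted derivatives belong to the Bloch wave method; Conlon and Fahim \cite{CF} use them to homogenize the averaged solution of a uniformly parabolic lattice equation. Deducing strong convergence from convergence of energies is classical in homogenization \cite{A}, and the exponential estimate of Section \ref{tight} is the method of Gaffney and Davies \cite{D}.

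\section{Notations, Setup and Main Result}

\begin{definition}
A random medium is a probability space $(\Omega,\mathcal G,\mu)$ with a jointly measurable, stochastically continuous, measure preserving and ergodic action $(\tau_{t,x})$ of $\R\times\R^d$.
\end{definition}

The realizations of a function $f$ on $\Omega$ are the maps $(t,x)\mapsto f(t,x,\omega)=f(\tau_{t,x}\omega)$. The unitary group $T_{t,x}f=f\circ\tau_{t,x}$ on $L^2(\mu)$ has generators $D_0$ in time and $D=(D_1,\dots,D_d)$ in space. Functions may be complex valued. We use three classes of them.
\begin{itemize}
\item $\mathcal C$ is spanned by the convolutions $\int\phi(t,x)T_{t,x}f\,dt\,dx$, with $f\in L^2(\mu)$ and $\phi\in C_c^\infty(\R^{d+1})$.
\item $\W$ consists of the bounded measurable functions whose realizations are Lipschitz, uniformly in $\omega$. Its norm is the supremum plus the Lipschitz constant.
\item $\W^\infty\subset\W$ consists of those whose realizations are smooth, each derivative being bounded uniformly in $\omega$.
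\end{itemize}
A function $f\in\W$ has bounded derivatives $D_0f,\dots,D_df$. Its convolutions with a smooth approximate identity lie in $\W^\infty$ and have no larger norm in $\W$. They converge uniformly to $f$, and their first derivatives converge in $L^2(\mu)$.

Let $\sigma,\widetilde\sigma,H:\Omega\to\R^{d\times d}$ and $V:\Omega\to\R$ be measurable, with $H$ antisymmetric. Put $a=\sigma\sigma^*$ and $\widetilde a=\widetilde\sigma\widetilde\sigma^*$.

\begin{assumption}[Regularity]\label{reg}
The functions $\sigma,\widetilde\sigma,H,V$ are bounded, and $V$ and the entries of $a,\widetilde a,H$ belong to $\Dom(D_j)$ for $1\le j\le d$. The drift of \eqref{gen},
\begin{equation}\label{drift}
b_k=\tfrac12e^{2V}\sum_{j=1}^dD_j\big(e^{-2V}[a+H]_{jk}\big),
\end{equation}
is bounded, and the realizations of $\sigma$ and $b$ are globally Lipschitz.
\end{assumption}

The Lipschitz constant of a realization is invariant under shifts, hence almost surely constant. After removing an invariant null set, the entries of $\sigma$ and $b$ therefore lie in $\W$.

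\begin{assumption}[Control]\label{control}
The functions $\widetilde\sigma$ and $V$ are invariant under time shifts. For some positive constants $m,M,C_H$, almost surely,
\[
m\widetilde a\le a\le M\widetilde a,\qquad |H|:=(H^*H)^{1/2}\le C_H\widetilde a .
\]
\end{assumption}

Normalize $V$ so that $d\pi=e^{-2V}d\mu$ is a probability measure. It is equivalent to $\mu$. From now on $L^2$ means $L^2(\pi)$, for scalar or vector functions, with norm $|\cdot|_2$ and inner product $(f,g)=\pi(f\cdot\bar g)$. The dot product is bilinear. Let $\widetilde S$ be the Friedrichs extension of $\frac12e^{2V}D\cdot(e^{-2V}\widetilde aD\,\cdot\,)$. That is, $N=-\widetilde S$ is the nonnegative self-adjoint operator associated with the closure of the form $\frac12(\widetilde aD\varphi,D\varphi)$, $\varphi\in\mathcal C$.

\begin{assumption}[Ergodicity]\label{erg}
The kernel of $\widetilde S$ contains only functions that are invariant under space shifts.
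\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{reg}, \ref{control} and \ref{erg} hold, and let $X^\omega$ solve \eqref{sde}. As $\eps\to0$, the law of $(\eps X^\omega_{t/\eps^2})_{t\ge0}$ on $C(\R_+;\R^d)$ converges weakly, in $\mu$-probability, to the law of a Brownian motion with the deterministic covariance matrix $A$ given by \eqref{A}.
\end{theorem}

The hypotheses of \cite{R} include these three assumptions. They also include the bounds $|D_0a|\le C\widetilde a$ and $|D_0H|\le C\widetilde a$, and some further spatial regularity, which we do not need. Remark \ref{same} shows that $A$ is the matrix of \cite{R}.

\section{Examples}

If $a$ is uniformly elliptic, Assumptions \ref{control} and \ref{erg} hold with $\widetilde\sigma=\mathrm{Id}$. Degenerate periodic and chessboard media are described in \cite[Sect.~3]{R}.

One more example settles a point of notation. The drift in \cite{R} is introduced through the generator \eqref{gen}, and the proofs there use the divergence form. The expanded formula printed among its assumptions has $H^*$ in place of $H$, which is harmless, and lacks the term containing both $H$ and $DV$. That term has to be kept, as it is in \eqref{drift}. Indeed, take $d=2$ and $\sigma=\mathrm{Id}$, and let $V$ and $H_{12}$ be smooth $1$-periodic functions of $x_2$. Without the term, the first coordinate would have asymptotic speed $\frac12\int_0^1H_{12}'e^{-2V}dx_2$, which need not vanish.

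\section{Environment as seen from the particle}

\subsection{Setup}

Since $V$ is time independent, $T_{t,0}$ is unitary on $L^2$ and $D_0$ is skew-adjoint. Since $\widetilde a$ is time independent too, $T_{t,0}$ preserves the form of $N$. Hence it commutes with the spectral projections of $N$.

Let $\HH=\Dom(N^{1/2})$, with the graph norm. By convolution and truncation, $\W$ is a dense subspace of $\HH$. For $\varphi\in\W$ put $\nabla\varphi=\sigma^*D\varphi$. Assumption \ref{control} gives
\begin{equation}\label{equiv}
2m\,|N^{1/2}\varphi|_2^2\le|\nabla\varphi|_2^2\le2M\,|N^{1/2}\varphi|_2^2 .
\end{equation}
Thus $\nabla$ extends to a closed operator with domain $\HH$, and \eqref{equiv} holds on $\HH$.

For $y,y'\in\R^d$ we have
\[
|y\cdot Hy'|\le(y\cdot|H|y)^{1/2}(y'\cdot|H|y')^{1/2}\le(C_H/m)\,|\sigma^*y|\,|\sigma^*y'|.
\]
So $H=\sigma h\sigma^*$, where $h=\sigma^+H(\sigma^+)^*$ is antisymmetric and bounded by $C_H/m$. Here $\sigma^+$ is the pseudo-inverse of $\sigma$. The real matrix $\Gamma=\mathrm{Id}+h$ is bounded by $\gamma=1+C_H/m$ and satisfies
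\begin{equation}\label{Gamma}
a+H=\sigma\Gamma\sigma^*,\qquad \re(\Gamma G,G)=|G|_2^2\quad(G\in L^2).
\end{equation}

\subsection{The twisted semigroup}

Until the last paragraph of Section \ref{tight}, $X=X^\omega$ starts from $0$. We write $\E$ for the expectation over $B$, and $\E_\pi=\int\E[\,\cdot\,]\,d\pi$. Let $Y_t=\tau_{t,X_t}\omega$. By the Markov property, given the past up to time $s$, the process $X_{s+\cdot}-X_s$ has the law of the diffusion in the environment $Y_s$. Hence, for each $z\in\C^d$, the operators
\[
Q_tf(\omega)=Q^z_tf(\omega)=\E\big[e^{z\cdot X_t}f(Y_t)\big]
\]
form a semigroup. The next proposition is the backward Kolmogorov equation in weak form.

\begin{proposition}\label{kolm}
Let $z\in\C^d$, $f\in\W^\infty$ and $U_t=Q^z_tf$. The map $t\mapsto U_t$ is locally bounded in $\W$ and of class $C^1$ in $L^2$. For all $t\ge0$ and $\varphi\in\W$,
\begin{equation}\label{weak}
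(\dot U_t,\varphi)=(D_0U_t,\varphi)-\tfrac12\big(\Gamma(\nabla U_t+U_t\,\sigma^*z),\ \nabla\varphi-\varphi\,\sigma^*\bar z\big).
\end{equation}
\end{proposition}

\begin{proof}
We use two textbook facts on equations with bounded Lipschitz coefficients, on a bounded time interval (see \cite[Ch.~2]{K}).
\begin{itemize}
\item[(a)] The solution has exponential moments of all orders. If the coefficients are changed by at most $\delta$ in the uniform norm, it changes by at most $C\delta$ in quadratic mean. The constants depend on the coefficients only through their bounds and Lipschitz constants.
\item[(b)] If the coefficients have bounded derivatives of all orders, the solution is smooth in its space-time starting point, and its derivatives have bounded moments of all orders.
\end{itemize}
Replacing $\omega$ by $\tau_{s,x}\omega$ changes the coefficients by $O(|s|+|x|)$. So (a) and the Cauchy--Schwarz inequality show that $U_t$ is locally bounded in $\W$. Put
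\[
\LL=D_0+\tfrac12\sum_{j,k}a_{jk}(D_j+z_j)(D_k+z_k)+b\cdot(D+z).
\]
It\^o's formula gives $U_t=f+\int_0^tQ_r\LL f\,dr$. Hence $U$ is $C^1$, with $\dot U_t=Q_t\LL f$. Denote the right-hand side of \eqref{weak} by $\mathcal B(U_t,\varphi)$. By \eqref{drift}, \eqref{Gamma} and an integration by parts,
\[
(\LL g,\varphi)=\mathcal B(g,\varphi)\qquad(g\in\W^\infty,\ \varphi\in\W).
\]

Now mollify $\sigma$ and $b$ into $\sigma^n,b^n\in\W^\infty$, and define $a^n,\LL^n,Q^n_t,U^n_t$ from them, with the same $f$. By (b), $U^n_t\in\W^\infty$. Differentiating $U^n_{t+s}=Q^n_sU^n_t$ at $s=0$ gives $Q^n_t\LL^nf=\LL^nU^n_t$. Therefore
\[
(Q^n_t\LL^nf,\varphi)=\mathcal B(U^n_t,\varphi)+\big((\LL^n-\LL)U^n_t,\varphi\big).
\]
Let $n\to\infty$. By (a), the left-hand side tends to $(\dot U_t,\varphi)$, and $U^n_t\to U_t$ uniformly while staying bounded in $\W$. The first derivatives of $U^n_t$ then converge weakly in $L^2$, so $\mathcal B(U^n_t,\varphi)\to\mathcal B(U_t,\varphi)$. In the last term, the parts of order zero and one vanish in the limit because $a^n\to a$ and $b^n\to b$ uniformly. The second order part equals
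\[
-\tfrac12\sum_{j,k}\int D_kU^n_t\ D_j\big([a^n-a]_{jk}\,\bar\varphi\,e^{-2V}\big)\,d\mu .
\]
It vanishes in the limit too, because in addition $D_ja^n\to D_ja$ in $L^2$.
\end{proof}

\begin{corollary}\label{inv}
For $f\in\W$ and $t\ge0$, we have $\E_\pi f(Y_t)=\pi(f)$.
\end{corollary}

\begin{proof}
For $f\in\W^\infty$, take $z=0$ and $\varphi=1$ in \eqref{weak}. Then pass to uniform limits.
\end{proof}

\section{The corrector equation}

Let $\M$ be the linear space of triples $(\nabla v,F,R)\in (L^2)^d\times(L^2)^d\times L^2$, where $v\in\HH\cap\Dom(D_0)$ and
\begin{equation}\label{M}
(D_0v,\varphi)=(F,\nabla\varphi)+(R,\varphi)\qquad\text{for all }\varphi\in\W.
\end{equation}
By density, \eqref{M} then holds for all $\varphi\in\HH$. Let $\overline\M$ be the norm closure of $\M$. Being a closed subspace, it is also weakly closed.

\begin{lemma}\label{key}
If $(\zeta,F,0)\in\overline\M$, then $\re(F,\zeta)=0$.
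\end{lemma}

\begin{proof}
Take $(\nabla v_n,F_n,R_n)\in\M$ converging in norm to $(\zeta,F,0)$. By \eqref{equiv}, $N^{1/2}v_n$ converges to some $g$, and $g$ is orthogonal to $\ker N$. Put
\[
\eta_n=|R_n|_2+1/n,\qquad \Pi_n=\mathbf 1_{(\eta_n,\infty)}(N),\qquad\varphi_n=\Pi_nv_n .
\]
The projection $\Pi_n$ commutes with $D_0$, so $(D_0v_n,\varphi_n)=(D_0\varphi_n,\varphi_n)$ is purely imaginary. Hence \eqref{M} gives
\[
\re(F_n,\nabla\varphi_n)=-\re(R_n,\varphi_n).
\]
The right-hand side tends to $0$, because $|\varphi_n|_2\le\eta_n^{-1/2}|N^{1/2}v_n|_2$ and $|R_n|_2\le\eta_n\to0$. Moreover
\[
|N^{1/2}(v_n-\varphi_n)|_2\le|N^{1/2}v_n-g|_2+|\mathbf 1_{[0,\eta_n]}(N)g|_2\longrightarrow0 .
\]
So $\nabla\varphi_n\to\zeta$ by \eqref{equiv}, and the left-hand side tends to $\re(F,\zeta)$.
\end{proof}

\begin{definition}
A field $\xi\in(L^2)^d$ is a corrector in the direction $p\in\C^d$ if
\[
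\big(\xi,\ \tfrac12\Gamma(\sigma^*p+\xi),\ 0\big)\in\overline\M .
\]
\end{definition}

Formally, this says that $\xi=\nabla\chi$, where $p\cdot x+\chi$ is annihilated by $\partial_t+L^\omega$.

\begin{corollary}\label{uniq}
Each direction $p$ has at most one corrector $\xi_p$. The directions that have one form a complex subspace, on which $p\mapsto\xi_p$ is linear. If $p$ is real, then $\xi_p$ is real and
\begin{equation}\label{flux}
\big(\Gamma(\sigma^*p+\xi_p),\sigma^*p\big)=|\sigma^*p+\xi_p|_2^2 .
\end{equation}
\end{corollary}

\begin{proof}
The pairs $(p,\xi)$ in the definition form a linear space, which is stable under conjugation. By Lemma \ref{key}, each pair satisfies $\re(\Gamma(\sigma^*p+\xi),\xi)=0$. For $p=0$ this reads $|\xi|_2^2=0$, by \eqref{Gamma}. Uniqueness, linearity and reality follow. For real $p$, subtract the same identity from \eqref{Gamma} with $G=\sigma^*p+\xi_p$ to get \eqref{flux}.
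\end{proof}

Existence will be a by-product of the next proof.

\section{Invariance principle}

Write $X^\eps_t=\eps X_{t/\eps^2}$.

\begin{proposition}\label{char}
Every $\theta\in\R^d$ has a corrector. Put $\kappa=\frac12|\sigma^*\theta+\xi_\theta|_2^2$. Then, for every $T>0$,
\[
u^\eps_T:=\E\, e^{\ii\theta\cdot X^\eps_T}\longrightarrow e^{-\kappa T}\quad\text{in }L^2\text{ as }\eps\to0 .
\]
\end{proposition}

\begin{proof}
Put $q=\sigma^*\theta$ and $G^\eps_t=\eps^{-1}\nabla u^\eps_t+\ii u^\eps_tq$. As $\nabla$ is closed, Proposition \ref{kolm} shows that $t\mapsto G^\eps_t$ is weakly continuous. Since $u^\eps_t=Q^{\ii\eps\theta}_{t/\eps^2}1$, equation \eqref{weak} becomes
\begin{equation}\label{scaled}
(\dot u^\eps_t,\varphi)=\eps^{-2}(D_0u^\eps_t,\varphi)-\tfrac12\big(\Gamma G^\eps_t,\ \eps^{-1}\nabla\varphi+\ii\varphi q\big).
\end{equation}
Take $\varphi=u^\eps_t$ and real parts. By \eqref{Gamma},
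\begin{equation}\label{energy}
|u^\eps_T|_2^2+\int_0^T|G^\eps_t|_2^2\,dt=1 .
\end{equation}
So every sequence $\eps\to0$ has a subsequence along which $u^\eps$ and $G^\eps$ converge weakly in $L^2(0,T;L^2)$, say to $u$ and $G$. It suffices to prove the claims along such a subsequence. For each $t\le T$, the integrals
\[
w^\eps_t=\int_0^tu^\eps_r\,dr\in\W,\qquad J^\eps_t=\int_0^tG^\eps_r\,dr=\eps^{-1}\nabla w^\eps_t+\ii w^\eps_tq
\]
converge weakly in $L^2$ to $w_t=\int_0^tu_r\,dr$ and $J_t=\int_0^tG_r\,dr$. Integrating \eqref{scaled} in time and multiplying by $\eps$ gives
\begin{equation}\label{integrated}
\big(D_0(\eps^{-1}w^\eps_t),\varphi\big)=\tfrac12(\Gamma J^\eps_t,\nabla\varphi)+\eps(R^\eps_t,\varphi),\qquad R^\eps_t=u^\eps_t-1-\tfrac\ii2\,q\cdot\Gamma J^\eps_t ,
\end{equation}
and $R^\eps_t$ is bounded in $L^2$.

\smallskip\noindent\emph{Step 1: $w_t$ does not depend on $\omega$.}
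We have $\nabla w^\eps_t=O(\eps)$ in $L^2$. The graph of $\nabla$ is weakly closed, so $w_t\in\HH$ and $\nabla w_t=0$. By \eqref{equiv} and Assumption \ref{erg}, $w_t$ is invariant under space shifts. By \eqref{integrated},
\[
(w_t,D_0\varphi)=-\lim_{\eps}(D_0w^\eps_t,\varphi)=0\qquad(\varphi\in\W).
\]
Hence $(w_t,T_{s,0}\varphi-\varphi)=\int_0^s(w_t,D_0T_{r,0}\varphi)\,dr=0$, and $w_t$ is invariant under time shifts as well. Since the medium is ergodic, $w_t$ is a constant.

To compute it, take $\varphi=1$ in \eqref{integrated}. This gives $\pi(R^\eps_t)=0$, so
\begin{equation}\label{mean}
\pi(u^\eps_t)\longrightarrow y(t):=1+\tfrac\ii2(\Gamma J_t,q),\qquad w_t=\lim_\eps\pi(w^\eps_t)=\int_0^ty(r)\,dr .
\end{equation}
The function $y$ is continuous and $y(0)=1$. Thus $w_t\ne0$ for small $t>0$.

\smallskip\noindent\emph{Step 2: identification of the limits.}
Equation \eqref{integrated} says that $(J^\eps_t-\ii w^\eps_tq,\ \frac12\Gamma J^\eps_t,\ \eps R^\eps_t)\in\M$. Passing to the weak limit, we find that $J_t-\ii w_tq$ is a corrector in the direction $\ii w_t\theta$. Choosing $t$ with $w_t\ne0$ shows that $\xi_\theta$ exists. Corollary \ref{uniq} then gives
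\[
J_t=\ii w_t\,(q+\xi_\theta)\qquad\text{for all }t\le T .
\]
By \eqref{flux} and \eqref{mean}, $y(t)=1-\kappa\int_0^ty(r)\,dr$. Therefore $y(t)=e^{-\kappa t}$, and $G_t=\ii e^{-\kappa t}(q+\xi_\theta)$ for almost every $t$.

\smallskip\noindent\emph{Step 3: strong convergence.}
By \eqref{energy} and the weak lower semicontinuity of the norm,
\[
\limsup_\eps|u^\eps_T|_2^2\le1-\int_0^T|G_t|_2^2\,dt=1-\int_0^T2\kappa e^{-2\kappa t}\,dt=e^{-2\kappa T}.
\]
Since $\pi(u^\eps_T)\to e^{-\kappa T}$, expanding the square shows that $|u^\eps_T-e^{-\kappa T}|_2^2\to0$.
\end{proof}

Let $\xi$ be the matrix whose columns are the correctors $\xi_{e_1},\dots,\xi_{e_d}$ of the canonical basis. By linearity, $\kappa=\frac12\theta\cdot A\theta$, where
\begin{equation}\label{A}
A=\int_\Omega(\sigma+\xi^*)(\sigma+\xi^*)^*\,d\pi .
\end{equation}

\begin{corollary}\label{fdd}
Let $0=t_0<\dots<t_k$ and $\theta_1,\dots,\theta_k\in\R^d$. Put $c_j=\exp(-\frac12(t_j-t_{j-1})\,\theta_j\cdot A\theta_j)$. Then
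\[
\Phi^\eps_k:=\E\exp\Big(\ii\sum_{j=1}^k\theta_j\cdot(X^\eps_{t_j}-X^\eps_{t_{j-1}})\Big)\longrightarrow c_1\cdots c_k\quad\text{in }L^1(\pi).
\]
\end{corollary}

\begin{proof}
Let $f^\eps=|u^\eps_{t_k-t_{k-1}}-c_k|\in\W$, where $u^\eps$ is defined with $\theta=\theta_k$. The Markov property gives
\[
|\Phi^\eps_k-c_k\Phi^\eps_{k-1}|\le\E f^\eps(Y_{t_{k-1}/\eps^2}).
\]
By Corollary \ref{inv}, the right-hand side has integral $\pi(f^\eps)$, which tends to $0$ by Proposition \ref{char}. Conclude by induction on $k$, starting from $\Phi^\eps_0=1$.
\end{proof}

\begin{remark}\label{same}\upshape
In \cite{R}, $A$ is defined by \eqref{A} with $\lim_{\lambda\to0}\nabla v_\lambda$ as the $k$-th column of $\xi$. Here $v_\lambda\in\HH\cap\Dom(D_0)$ is the weak solution of $\lambda v_\lambda-(L+D_0)v_\lambda=b_k$, and $L$ is the operator \eqref{gen} on the medium. Since $(b_k,\varphi)=-\frac12(\Gamma\sigma^*e_k,\nabla\varphi)$, this equation says that
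\[
\big(\nabla v_\lambda,\ \tfrac12\Gamma(\sigma^*e_k+\nabla v_\lambda),\ \lambda v_\lambda\big)\in\M .
\]
Testing with $v_\lambda$ gives $2\lambda|v_\lambda|_2^2+|\nabla v_\lambda|_2^2=-\re(\Gamma\sigma^*e_k,\nabla v_\lambda)$. So $\nabla v_\lambda$ is bounded and $\lambda v_\lambda\to0$. Every weak limit of $\nabla v_\lambda$ is thus a corrector in the direction $e_k$, and equals $\xi_{e_k}$. The two matrices coincide.
\end{remark}

\section{Tightness}\label{tight}

\begin{proposition}\label{moment}
There is a constant $C$ such that $\E_\pi|X^\eps_{s+t}-X^\eps_s|^4\le Ct^2$ for all $\eps>0$ and $s,t\ge0$.
\end{proposition}

\begin{proof}
Let $K$ bound the operator norm of $\sigma$. For $p\in\R^d$, put $U_t=Q^p_t1$, $q=\sigma^*p$ and $G_t=\nabla U_t+U_tq$. All these functions are real. Equation \eqref{weak} with $\varphi=U_t$ gives
\[
\frac d{dt}|U_t|_2^2=-(\Gamma G_t,G_t-2U_tq)\le-|G_t|_2^2+2\gamma K|p|\,|G_t|_2|U_t|_2\le\gamma^2K^2|p|^2|U_t|_2^2 .
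\]
By the Markov property and Corollary \ref{inv},
\[
\E_\pi e^{p\cdot(X_{s+t}-X_s)}=\E_\pi U_t(Y_s)=\pi(U_t)\le|U_t|_2\le e^{\gamma^2K^2|p|^2t/2}.
\]
Take $p=\pm e_j/\sqrt t$ and use $y^4\le24\cosh y$. This proves the claim for $\eps=1$, and the general case follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P^\omega_\eps$ be the law of $X^\eps$ in the environment $\omega$, and let $P_A$ be the law of $A^{1/2}B$. By Proposition \ref{moment} and Kolmogorov's criterion, the averaged laws $\int P^\omega_\eps\,d\pi$ are tight. Given $\delta>0$, choose compact sets of paths $K_j$, $j\ge1$, such that $\int P^\omega_\eps(K_j^c)\,d\pi\le\delta4^{-j}$ for all $\eps$. The set of probability measures
\[
\mathcal K=\{\nu:\ \nu(K_j^c)\le2^{-j}\text{ for all }j\}\cup\{P_A\}
\]
is compact by Prokhorov's theorem. Markov's inequality gives $\pi(P^\omega_\eps\notin\mathcal K)\le\delta$.

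The values of the finite dimensional characteristic functions of $\nu$ depend continuously on $\nu$ and determine it. They therefore generate the topology of the compact set $\mathcal K$. So, for any open neighbourhood $\mathcal O$ of $P_A$, a measure in $\mathcal K$ lies in $\mathcal O$ as soon as finitely many of these values are close enough to those of $P_A$. Corollary \ref{fdd} now yields
\[
\limsup_{\eps\to0}\pi(P^\omega_\eps\notin\mathcal O)\le\delta .
\]
Since $\delta$ is arbitrary and $\mu$ is equivalent to $\pi$, the theorem holds for the starting point $0$.

Finally, the diffusion started from $x$ in the environment $\omega$ has the law of $x$ plus the diffusion started from $0$ in $\tau_{0,x}\omega$. As $\tau_{0,x}$ preserves $\mu$ and $\eps x\to0$, the theorem holds for every $x$. The same argument shows that the starting point $x/\eps$ leads to the limit $x+A^{1/2}B$.
\end{proof}

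\end{document}
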